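# Galatius's theorem by deletion and contraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short combinatorial proof of Galatius's theorem that $\Sigma_n\to\operatorname{Aut}(F_n)$ induces an isomorphism on integral homology in degree $k$ for $n>2k+1$. We show that the category of connected based directed graphs and minor maps is acyclic, and deduce the theorem by computing the homology of one auxiliary category in two ways.

## 1. Introduction

Let $\varphi_n\colon\Sigma_n\to\operatorname{Aut}(F_n)$ be the homomorphism given by permuting the generators of the free group. Homology is integral unless coefficients are shown.

**Theorem A** (Galatius [Ga]). *The map $(\varphi_n)_*\colon H_k(\Sigma_n)\to H_k(\operatorname{Aut}(F_n))$ is an isomorphism for $n>2k+1$.*

**Previous proofs.** Hatcher [H] observed that the stable homology of $\Sigma_n$ is a summand of that of $\operatorname{Aut}(F_n)$. Galatius's proof of Theorem A starts from the contractibility of Outer space and from homological stability. He builds a spectrum from spaces of noncompact graphs in $\mathbb R^N$ and compares it, by scanning, with a cobordism category of graphs. He relates that category to $\operatorname{Aut}(F_n)$ by parametrized surgery and group completion. Finally he identifies the spectrum with the sphere spectrum and uses the Barratt–Priddy–Quillen theorem.

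Barkan and Steinebrunner found a second way to compute the classifying space of a graph cobordism category. They show that it is the free symmetric monoidal $\infty$-category on a commutative Frobenius algebra (see [S, §4.4] and [B, Corollaries A.1, A.2]). Bianchi [B] gave another proof of this, from a presentation of a symmetric monoidal $(\infty,2)$-category. These results replace the scanning argument and the computation of the spectrum. To give Theorem A they must still be combined with a comparison between the cobordism category and $\operatorname{Aut}(F_n)$.

**What is new.** We deduce Theorem A from the following statement.

**Theorem B.** *The category $\mathcal M$ of finite connected based directed graphs, with morphisms that delete edges and contract forests, has the homology of a point.*

To my knowledge, Theorem B, its proof and the deduction are new. We quote the same earlier results on groups as Galatius does: contractibility of Outer space (with distinguished points) and homological stability. Beyond these we use only Quillen's Theorem A and the homology spectral sequence of a functor between ordinary categories. There are no embedded graphs, cobordism categories, surgery, group completion, spectra or higher categories. The argument treats the map $\varphi_n$ directly, so the Barratt–Priddy–Quillen theorem is not needed either.

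**The idea.** Adding edges that make a forest connected is a contractible choice, so $\mathcal M$ can be replaced by the category of forests. In a forest, deleting a leaf edge and contracting it have the same effect, up to isolated vertices. The two terms cancel in a cubical chain complex, and what remains has an explicit contracting homotopy. This gives Theorem B.

For Theorem A we keep the deleted edges in a bin. Projecting to the graph leaves only the symmetric group of the bin. Projecting to the bin leaves graphs and contractions, which stably have the homology of $\operatorname{Aut}(F_n)$. Both projections have acyclic bases.

Some devices are borrowed. Minor categories were studied in [MPR], from which we take only the definition. The bin is modelled on Quillen's $S^{-1}S$ construction [Gr]. Subdividing an edge to obtain a chain homotopy is a familiar device in graph complexes. Lemma 6 is a directed form of the usual graph model for automorphism groups of free groups.

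## 2. Quoted results and definitions

### 2.1. Groups

For $n,s\ge1$, let $R_{n,s}$ be a rose with $n$ petals and $s-1$ further edges, called thorns, each attached by one end to the vertex of the rose. Its *distinguished points* are that vertex and the free ends of the thorns. Let $\Gamma_{n,s}$ be the group of homotopy classes of self-homotopy equivalences of $R_{n,s}$, relative to these points. Then $\Gamma_{n,1}=\operatorname{Aut}(F_n)$. Extension by the identity on the thorns gives $\mu\colon\Gamma_{n,1}\to\Gamma_{n,s}$.

Consider a finite connected graph of rank (first Betti number) $n$ with $s$ numbered distinguished vertices, which may coincide. A *marking* is a homotopy equivalence from $R_{n,s}$ that respects distinguished points, up to homotopy relative to them. The group $\Gamma_{n,s}$ acts simply transitively on the markings. Call an undirected such graph *reduced* if it has no separating edge and all its undistinguished vertices have valence at least $3$.

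**(Q1) Outer space.** *The category $\mathcal R_{n,s}$ of marked reduced graphs and forest contractions is contractible.*

This category is equivalent to the poset defining the spine of Outer space with $s$ distinguished points. The theorem is due to Culler and Vogtmann [CV] without distinguished points. For the present form see [H] and [HV, §3, §5].

**(Q2) Stability.** *For $n\ge 2k+2$, the following maps induce isomorphisms on $H_k$:*

- $\Sigma_n\to\Sigma_{n+1}$ [N];
- $\operatorname{Aut}(F_n)\to\operatorname{Aut}(F_{n+1})$ [HV];
- $\mu\colon\Gamma_{n,1}\to\Gamma_{n,s}$, *for every $s\geq 1$* [HVW, Corollary].

We write $\Sigma_\infty$ and $\operatorname{Aut}_\infty$ for the unions of the first two sequences.

### 2.2. Categories

Homotopical statements about a category refer to its nerve. A natural transformation gives a homotopy. *Acyclic* means having the homology of a point.

A functor $p\colon\mathcal E\to\mathcal B$ is *cofibred* if every morphism $g\colon p(x)\to b$ has a lift $x\to g_*x$ with this property: every morphism out of $x$ lying over a composite $hg$ factors through the lift by a unique morphism over $h$. This gives transport functors $g_*$ between the fibres $\mathcal E_b$. *Fibred* is the dual notion. We rename elements of finite sets freely; formally, an object of $\mathcal E_b$ is an object $x$ with an identification $p(x)\cong b$.

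**(Q3)** *A fibred or cofibred functor with contractible fibres is a homotopy equivalence* [Q, §1, corollary to Theorem A].

**(Q4)** *A cofibred functor has a first-quadrant spectral sequence*
$$E^2_{ij}=H_i\bigl(\mathcal B;\ b\mapsto H_j(\mathcal E_b)\bigr)\Longrightarrow H_{i+j}(\mathcal E)$$
[GZ, Appendix II, §3].

Here $H_*(\mathcal B;N)=\operatorname{Tor}^{\mathcal B}_*(\mathbb Z,N)$ is the homology of the complex with $i$-th term $\bigoplus_{b_0\to\dots\to b_i}N(b_0)$. The spectral sequence comes from the double complex obtained by taking for $N(b)$ the chains on the comma category $p/b$. It is therefore natural for functors over $\mathcal B$, and it has a relative version.

**Lemma 1.** *Let $\mathcal E_0\to\mathcal E_1\to\cdots$ be functors over an acyclic category $\mathcal B$, with each $\mathcal E_n\to\mathcal B$ cofibred. Suppose that for every $j$ the functor $b\mapsto\operatorname{colim}_nH_j((\mathcal E_n)_b)$ is isomorphic to a constant functor. Then for every $b$ the inclusions of the fibres induce an isomorphism*
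$$\operatorname{colim}_nH_*((\mathcal E_n)_b)\cong\operatorname{colim}_nH_*(\mathcal E_n).$$

*Proof.* The colimit of the spectral sequences (Q4) is concentrated in the column $i=0$. ∎

### 2.3. Graphs and minors

From now on a *graph* is finite and directed and has a base vertex. Loops, multiple edges and all valences are allowed. Connectedness and cycles refer to the underlying undirected graph. A *forest* is a graph, or a set of edges, without cycles. A *stray vertex* is a vertex of valence $0$ other than the base.

A *minor map* $f\colon G\to G'$ consists of disjoint sets of edges $C_f$ and $D_f$, with $C_f$ a forest, and an isomorphism
$$(G\setminus D_f)/C_f\cong G'.$$
Thus $C_f$ is contracted and $D_f$ is deleted. Deleting an edge does not delete its endpoints. We regard the edges of $G'$ as edges of $G$, so that $C_{gf}=C_f\cup C_g$ and $D_{gf}=D_f\cup D_g$.

Whenever we claim below that a functor is cofibred, we give the lifts. Their universal property follows from this observation:

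> If $f$ and $f'$ have the same source, and $C_f\subseteq C_{f'}$ and $D_f\subseteq D_{f'}$, then $f'$ factors uniquely through $f$.

Let $\mathcal M$ be the category of connected graphs and minor maps, and $\mathcal F$ the category of forests and minor maps. The one-vertex graph without edges, $\mathrm{pt}$, is not terminal in $\mathcal M$: the maps $G\to\mathrm{pt}$ correspond to the spanning trees of $G$.

Let $\mathcal S\subset\mathcal F$ be the full subcategory of *stars*, the forests in which every edge starts at the base. We describe a star by the pair $(D,L)$ of its edges and its stray vertices. A morphism $(D,L)\to(D',L')$ then amounts to identifications
$$D=A\sqcup B\sqcup D',\qquad L'=L\sqcup B, \tag{1}$$
where $A$ is contracted and $B$ is deleted.

**Lemma 2.** *The category $\mathcal S$ is contractible.*

*Proof.* The assignment $(D,L)\mapsto(D\sqcup L,\emptyset)$ is a functor, sending (1) to the contraction of $A$. Deleting $L$, and contracting all edges, give natural transformations
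$$(D,L)\longleftarrow(D\sqcup L,\emptyset)\longrightarrow(\emptyset,\emptyset).\qquad ∎$$

## 3. Proof of Theorem B

### 3.1. From connected graphs to forests

We use two variants of $\mathcal M$, in which the edges that may be contracted, or deleted, are specified in advance.

- The objects of $\mathcal M^c$ are pairs $(G,C)$, with $G$ connected and $C$ a forest in $G$. A morphism $(G,C)\to(G',C')$ is a minor map $f$ with $C_f\cup C'\subseteq C$.
- The objects of $\mathcal M^d$ are pairs $(G,D)$, with $D$ a set of edges such that $G\setminus D$ is connected. A morphism $(G,D)\to(G',D')$ is a minor map $f$ with $D_f\cup D'\subseteq D$.

There is a functor $\mathcal M^c\to\mathcal F$ sending $(G,C)$ to the forest with all the vertices of $G$ and with edge set $C$. It sends $f$ to the map that contracts $C_f$ and deletes $C\setminus(C_f\cup C')$.

**Lemma 3.** *This functor and the two forgetful functors are homotopy equivalences:*
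$$\mathcal M^d\longrightarrow\mathcal M\longleftarrow\mathcal M^c\longrightarrow\mathcal F.$$

*Proof.* The functor $\mathcal M^c\to\mathcal M$ is fibred. The pullback of $(G',C')$ along $f\colon G\to G'$ is $(G,C_f\cup C')$, as the formula $C_{fh}=C_h\cup C_f$ shows. The fibre over $G$ has the terminal object $(G,\emptyset)$, so (Q3) applies. The same argument works for $\mathcal M^d\to\mathcal M$, with pullback $(G,D_f\cup D')$.

The functor $\mathcal M^c\to\mathcal F$ is cofibred. Given $(G,C)$ over $X$ and a map $g\colon X\to X'$, the lift is the contraction
$$(G,C)\to\bigl(G/C_g,\ C\setminus(C_g\cup D_g)\bigr).$$
An object of the fibre over $X$ is a finite set $Y$ of extra edges on the vertices of $X$ such that $X\cup Y$ is connected. Morphisms in the fibre delete extra edges. Fix one object $Y_0$, say with one edge from the base to each other vertex. The natural transformations
$$Y\longleftarrow Y\sqcup Y_0\longrightarrow Y_0$$
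contract the fibre, and (Q3) applies again. ∎

### 3.2. A chain complex of forests

Let $\mathcal Q$ be the following category. Its objects are finite sets. A morphism $S\to S'$ consists of disjoint subsets $C,D\subseteq S$ and a bijection $S\setminus(C\cup D)\cong S'$. Composition is as for minor maps.

Let $\Phi(S)$ be the set of forests with edge set $S$ and no stray vertices, up to isomorphisms that are the identity on $S$. This is a functor on $\mathcal Q$: contract $C$, delete $D$, and discard the resulting stray vertices. Put
$$\Psi=\ker(\mathbb Z\Phi\to\mathbb Z),$$
where the map sends each forest to $1$.

Two elements of $\Phi(S)$ are natural in $S$. One is the star. The other is the *matching*, in which the edges are disjoint from each other and from the base. Each splits $\mathbb Z\Phi\to\mathbb Z$, so there are isomorphisms of functors
$$\mathbb Z\Phi/\langle\text{star}\rangle\ \cong\ \Psi\ \cong\ \mathbb Z\Phi/\langle\text{matching}\rangle. \tag{2}$$

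**Lemma 4.** *For every abelian group $A$, we have $H_*(\mathcal Q;\Psi\otimes A)=0$.*

*Proof.* The values of $\Psi$ are free abelian, so by universal coefficients we may take $A=\mathbb Z$.

*Step 1: order the edges.* Let $O(S)$ be the free abelian group on the linear orders of $S$. It is a functor on $\mathcal Q$ by restriction of orders. Consider the complex
$$\cdots\to O^{\otimes3}\to O^{\otimes2}\to O\to\mathbb Z\to0,$$
whose differential is the alternating sum of the omissions of one order. At each $S$ it is split exact, since prepending a fixed order is a contracting homotopy. Tensoring with $\Psi$ gives a resolution of $\Psi$. It therefore suffices to prove that $H_*(\mathcal Q;\Psi\otimes O^{\otimes r})=0$ for each $r\ge1$.

Put $N=\Psi\otimes O^{\otimes(r-1)}$. Let $\mathcal Q^<$ be defined like $\mathcal Q$, but with linearly ordered sets and order-preserving bijections. The complexes defining $H_*(\mathcal Q;N\otimes O)$ and $H_*(\mathcal Q^<;N)$ are identical.

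The category $\mathcal Q^<$ has a skeleton with objects $[k]=\{1<\dots<k\}$, $k\ge0$. The morphisms $[k]\to[j]$ correspond to the $j$-dimensional faces of the cube $[0,1]^k$: set the coordinates in $C$ equal to $1$ and those in $D$ equal to $0$. Cubes are contractible, so their cellular chain complexes form a resolution of the constant functor $\mathbb Z$ by the projective functors $\mathbb Z\mathcal Q^<(-,[j])$. Hence $H_*(\mathcal Q^<;N)$ is the homology of the complex $K$ with $K_k=N([k])$ and the cubical differential.

By (2), a basis of $K_k$ is given by the forests $X$ with $k$ edges and no stray vertices, other than the matching, equipped with $r$ linear orders on their edges. If $e_1<\dots<e_k$ is the first order, then
$$\partial X=\sum_{i=1}^k(-1)^{i-1}\bigl(X/e_i-X\setminus e_i\bigr). \tag{3}$$
Here stray vertices are discarded and matchings count as zero. We must show that $K$ is exact.

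*Step 2: cancel the leaves.* A *tip* is a vertex of valence $1$ other than the base. Call an edge *inner* if it has no tip, and a *twig* if it has exactly one. An edge with two tips is a whole component that misses the base.

If $e$ has a tip, then $X/e$ and $X\setminus e$ agree once stray vertices are discarded. So only inner edges contribute to (3).

Let $e$ be inner, so that each of its endpoints is the base or has valence at least $2$. Deleting $e$ creates no stray vertex and raises the number of components by one. Contracting $e$ produces a vertex that is again the base or has valence at least $2$. So contraction preserves the number of components, and also the number of tips on every other edge.

The forests with at least $c$ components therefore span a subcomplex of $K$. This filtration is finite in each degree, since a basis element of $K_k$ has at most $k+1$ components. It suffices to show that the associated graded complex is exact. Its differential is
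$$\partial_0X=\sum_{e_i\text{ inner}}(-1)^{i-1}X/e_i.$$

*Step 3: subdivide a twig.* Every basis element $X$ has a twig. Indeed, $X$ is not the matching, so some component either has at least two edges or is a single edge at the base. Such a component has a tip, and the edge at that tip is a twig.

Let $\ell$ be the first twig of $X$ in the first order. Form $hX$ by subdividing $\ell$ into two edges. The edge at the tip inherits the direction of $\ell$ and its place in every order. The other edge is new: direct it towards the tip, and put it first in every order.

The new edge is inner, and contracting it gives back $X$. The other inner edges of $hX$ are the inner edges $e$ of $X$. For these, $(hX)/e=h(X/e)$, because $\ell$ is still the first twig of $X/e$. Their positions in the first order have increased by one, so
$$\partial_0hX=X-h\partial_0X.$$
Thus the associated graded complex is exact. ∎

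### 3.3. Restoring the stray vertices

**Lemma 5.** *The category $\mathcal F$ is acyclic.*

*Proof.* The functor $\mathcal F\to\mathcal Q$ that takes a forest to its edge set is cofibred: the lift of a morphism contracts $C$ and deletes $D$. Its restriction to $\mathcal S$ is cofibred in the same way.

The fibre $\mathcal F_S$ is the groupoid of forests with edge set $S$ and isomorphisms that are the identity on $S$. Because edges are directed, an automorphism in this groupoid fixes both ends of every edge. It can only permute the stray vertices. Sorting forests by their number $m$ of stray vertices and using (2), we get
$$H_j(\mathcal F_S,\mathcal S_S)\cong\bigoplus_{m\ge0}\Psi(S)\otimes H_j(\Sigma_m).$$

Let $v\colon\mathcal F\to\mathcal F$ add one stray vertex. This is a functor over $\mathcal Q$ that preserves $\mathcal S$. On the direct sum above it acts by the stabilization maps $H_j(\Sigma_m)\to H_j(\Sigma_{m+1})$. The usual presentation of a direct limit gives an exact sequence
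$$0\to H_j(\mathcal F_S,\mathcal S_S)\xrightarrow{\,1-v_*\,}H_j(\mathcal F_S,\mathcal S_S)\to\Psi(S)\otimes H_j(\Sigma_\infty)\to0.$$
This sequence is natural in $S\in\mathcal Q$. Indeed, transport changes the class of a forest in $\Phi(S)$ as prescribed and adds some stray vertices, and adding stray vertices does not change a class in $H_j(\Sigma_\infty)$.

By Lemma 4, $1-v_*$ is an isomorphism on the $E^2$-page of the relative spectral sequence (Q4). It is therefore an automorphism of $H_*(\mathcal F,\mathcal S)$, which equals $\widetilde H_*(\mathcal F)$ by Lemma 2.

On the other hand, let $X^+$ be $X$ with a new edge from the base to a new vertex. Contracting and deleting this edge give natural transformations
$$X\longleftarrow X^+\longrightarrow vX.$$
So $1-v_*$ is zero on $\widetilde H_*(\mathcal F)$. Since it is also an automorphism, $\widetilde H_*(\mathcal F)=0$. ∎

Lemmas 3 and 5 prove Theorem B. They also show that $\mathcal M^d$ is acyclic.

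## 4. Proof of Theorem A

### 4.1. Graphs and contractions

For $n,s\ge1$, let $\mathcal G_{n,s}$ be the category of connected graphs of rank $n$ with $s$ numbered distinguished vertices. These may coincide, and the first is the base. The morphisms are the minor maps that delete nothing and respect the distinguished vertices.

**Lemma 6.** *The nerve of $\mathcal G_{n,s}$ is a classifying space for $\Gamma_{n,s}$.*

*Proof.* The category $\widetilde{\mathcal G}$ of marked objects of $\mathcal G_{n,s}$ is a principal $\Gamma_{n,s}$-covering of $\mathcal G_{n,s}$. We show that it is contractible.

Contracting a forest does not change which of the remaining edges separate. So contracting all separating edges is a functor, and it receives a natural transformation from the identity. This deforms $\widetilde{\mathcal G}$ onto the full subcategory $\widetilde{\mathcal G}'$ of graphs without separating edges.

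In such a graph every vertex has valence at least $2$. Forgetting directions and smoothing the undistinguished bivalent vertices gives a functor $\widetilde{\mathcal G}'\to\mathcal R_{n,s}$. On morphisms, an edge of the reduced graph is contracted exactly when all the edges subdividing it are contracted. This functor is cofibred: to lift a contraction, contract all the edges that subdivide the given forest.

The fibre over a reduced graph consists of its directed subdivisions. It is a product, over the edges, of copies of the category of nonempty words in the letters $+$ and $-$, with morphisms that erase letters. Appending a letter gives natural transformations $w\leftarrow(w,+)\to(+)$, which contract this category. Now apply (Q3) and (Q1). ∎

Let $\sigma\colon\mathcal G_{n,1}\to\mathcal G_{n+1,1}$ add a loop at the base. Let $\mu\colon\mathcal G_{n,1}\to\mathcal G_{n,s}$ put all distinguished vertices at the base. These functors lift equivariantly to marked graphs, so they induce the second and third maps of (Q2).

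Write $R_S$ for the directed rose with edge set $S$. The automorphism group of $R_{\{1,\dots,n\}}$ is $\Sigma_n$, and it acts on the fundamental group by $\varphi_n$. So its inclusion into $\mathcal G_{n,1}$ induces $\varphi_n$.

### 4.2. Graphs with a bin

Let $\mathcal E_n$ be the category of triples $(G,D,L)$, where $(G,D)\in\mathcal M^d$, the *bin* $L$ is a finite set, and
$$\operatorname{rank}G+|L|=n.$$
A morphism $(G,D,L)\to(G',D',L')$ is a morphism $f$ of $\mathcal M^d$ together with a bijection $L\sqcup D_f\cong L'$. In words, deleted edges go into the bin.

There are two stabilization functors $\mathcal E_n\to\mathcal E_{n+1}$. With $\ell$ a new loop at the base, they are
$$\sigma(G,D,L)=(G\vee\ell,\ D,\ L),\qquad \tau(G,D,L)=(G,\ D,\ L\sqcup\{\ell\}).$$
The identity of $G\vee\ell$ and the deletion of $\ell$ give natural transformations
$$\sigma(G,D,L)\longleftarrow(G\vee\ell,\ D\sqcup\{\ell\},\ L)\longrightarrow\tau(G,D,L).$$
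So $\sigma_*=\tau_*$, and the two functors define the same group
$$E_k=\operatorname{colim}_nH_k(\mathcal E_n).$$
We compute $E_k$ twice.

**First computation.** The functor
$$\mathcal E_n\to\mathcal M^d,\qquad(G,D,L)\mapsto(G,D),$$
is cofibred, with transport $L\mapsto L\sqcup D_f$, and $\tau$ is a functor over $\mathcal M^d$.

The fibre over $(G,D)$ is the groupoid of sets of cardinality $n-\operatorname{rank}G$. On these fibres, $\tau$ and the transport functors induce stabilization maps of symmetric groups. So the colimit of the homology of the fibres is the constant functor $H_*(\Sigma_\infty)$.

Since $\mathcal M^d$ is acyclic, Lemma 1 applies. Taking the fibre over $(\mathrm{pt},\emptyset)$, we find that the functors $L\mapsto(\mathrm{pt},\emptyset,L)$ induce an isomorphism
$$\alpha\colon H_k(\Sigma_\infty)\xrightarrow{\ \cong\ }E_k.$$

**Second computation.** Consider the functor
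$$\mathcal E_n\to\mathcal S,\qquad(G,D,L)\mapsto(D,L).$$
It sends $f$ to the morphism (1) with $B=D_f$ and $A=D\setminus(D_f\cup D')$. It is cofibred: the lift of a morphism $g$ of the form (1) is the deletion
$$(G,D,L)\to(G\setminus B,\ D',\ L').$$
The stabilization $\sigma$ is a functor over $\mathcal S$.

A morphism in the fibre over $(D,L)$ deletes nothing and contracts a forest in $G\setminus D$. Replace $G$ by $G\setminus D$, and record the two ends of each edge of $D$ as distinguished vertices. This identifies the fibre with
$$\mathcal G_{m,\,1+2|D|},\qquad m=n-|D|-|L|,$$
for all large $n$. Under this identification, $\mu$ becomes the functor
$$\mu_{D,L}\colon\mathcal G_{m,1}\to(\mathcal E_n)_{(D,L)},\qquad H\mapsto(H\vee R_D,\ D,\ L),$$
which commutes with $\sigma$. By Lemma 6 and (Q2), it induces an isomorphism
$$H_*(\operatorname{Aut}_\infty)\cong\operatorname{colim}_nH_*\bigl((\mathcal E_n)_{(D,L)}\bigr). \tag{4}$$

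For $g$ as in (1) we have, naturally in $H$,
$$g_*\mu_{D,L}(H)=(H\vee R_A\vee R_{D'},\ D',\ L')\cong\mu_{D',L'}(\sigma^{|A|}H).$$
A class and its stabilization represent the same element of $H_*(\operatorname{Aut}_\infty)$. So (4) is an isomorphism of functors on $\mathcal S$, with constant source.

Since $\mathcal S$ is contractible, Lemma 1 applies. Taking the fibre over $(\emptyset,\emptyset)$, we find that the functors $G\mapsto(G,\emptyset,\emptyset)$ induce an isomorphism
$$\beta\colon H_k(\operatorname{Aut}_\infty)\xrightarrow{\ \cong\ }E_k.$$

**Comparison.** For an $n$-element set $S$, the identity of $R_S$ and the deletion of all its edges give morphisms of $\mathcal E_n$
$$(R_S,\emptyset,\emptyset)\longleftarrow(R_S,S,\emptyset)\longrightarrow(\mathrm{pt},\emptyset,S).$$
They are natural for bijections of $S$. Hence $\beta\circ(\varphi_\infty)_*=\alpha$, where $\varphi_\infty\colon\Sigma_\infty\to\operatorname{Aut}_\infty$ is the union of the $\varphi_n$. It follows that $(\varphi_\infty)_*$ is an isomorphism in every degree.

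For $n>2k+1$, the maps $H_k(\Sigma_n)\to H_k(\Sigma_\infty)$ and $H_k(\operatorname{Aut}(F_n))\to H_k(\operatorname{Aut}_\infty)$ are isomorphisms by (Q2). So $(\varphi_n)_*$ is an isomorphism on $H_k$. This proves Theorem A. ∎

**Consequences.** The other formulations in [Ga] follow as usual. Since $\Sigma_n$ is finite, $H_k(\operatorname{Aut}(F_n);\mathbb Q)=0$ for $k>0$ and $n>2k+1$. The Barratt–Priddy–Quillen theorem $\mathbb Z\times B\Sigma_\infty^+\simeq QS^0$ [BP] turns Theorem A into the equivalence $\mathbb Z\times B\operatorname{Aut}_\infty^+\simeq QS^0$.
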